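# A short construction of the moduli space of stable pairs on curves and surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Huybrechts and Lehn that semistable pairs $(E,\alpha\colon E\to F)$ on a curve or surface have a projective moduli space, and that stable pairs have a fine moduli space. One elementary lemma on global sections gives boundedness, the comparison with GIT stability, and projectivity. The proof needs neither smoothness nor characteristic zero.

## 1. Introduction

### The theorem

Let $X$ be an integral projective scheme of dimension $e\in\{1,2\}$ over an algebraically closed field $k$, with a very ample line bundle $\mathcal O(1)$. All sheaves are coherent, and $P_G$ is the Hilbert polynomial of $G$. Polynomials are compared by their values at large arguments.

Fix a sheaf $F$, the Hilbert polynomial $P$ of a sheaf of rank $r\ge1$, and a rational polynomial $\delta>0$. As in [HL1], we assume $\deg\delta<e$. The easy remaining case is treated in §6. Put
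$$R=(P-\delta)/r .$$
This polynomial has the same leading term as $P_{\mathcal O}$.

A *framed sheaf* is a sheaf $G$ with a map $\beta\colon G\to F$, possibly zero. Subsheaves carry the restricted framing. Put $\varepsilon(G)=1$ if $\beta\ne0$ and $\varepsilon(G)=0$ otherwise, and define
$$B_G=\operatorname{rk}(G)\,R+\varepsilon(G)\,\delta .$$
Then $\deg(B_G-P_G)<e$. Call $G$ *admissible* if $\operatorname{rk}G\le r$ and $P_A\le B_A$ for every subsheaf $A\subseteq G$. Subsheaves of admissible sheaves are admissible.

A *pair* is a framed sheaf $(E,\alpha)$ with $P_E=P$ and $\alpha\neq0$, so that $B_E=P$. It is *semistable* if it is admissible, and *stable* if $P_A<B_A$ whenever $0\ne A\subsetneq E$. This is Definition 1.1 of [HL1].

A *family* of (semi)stable pairs over a $k$-scheme $T$ of finite type is a $T$-flat sheaf $E$ on $T\times X$, with a map $\alpha\colon E\to F_T$, whose closed fibres are (semi)stable pairs. Isomorphisms must commute with the framings. Let $\mathcal M^{s}\subseteq\mathcal M^{ss}$ be the functors of isomorphism classes of such families.

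**Theorem.** *There are a projective $k$-scheme $M$ and a natural transformation $\varphi\colon\mathcal M^{ss}\to\operatorname{Hom}(-,M)$ with the following properties.*

*(a) The transformation $\varphi$ is surjective on $k$-points. Every natural transformation $\mathcal M^{ss}\to\operatorname{Hom}(-,Y)$, with $Y$ a $k$-scheme, factors through $\varphi$ by a unique morphism $M\to Y$.*

*(b) There is an open subscheme $M^s\subseteq M$ such that $\varphi$ induces an isomorphism $\mathcal M^s\cong\operatorname{Hom}(-,M^s)$.*

### Previous proofs

For smooth $X$ in characteristic zero, this is the main theorem of Huybrechts and Lehn [HL1, Theorem 1.21], proved there by Gieseker's method [Gi]. The simplest earlier proof I know is their second one [HL2]. It follows Simpson [Si] and works in every dimension. The later constructions for stacks [BS] and for maps out of a fixed sheaf [Li] use the same method.

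There are related simplifications for unframed sheaves. Álvarez-Cónsul and King [AK] replace the Quot scheme by Kronecker modules, but take boundedness as an input and prove properness by Langton's method. Langer [La] simplifies the proof of boundedness, using Bogomolov's inequality and restriction theorems.

### What is new

Both proofs of Huybrechts and Lehn solve three separate problems.

| Problem | [HL1] | [HL2] |
|---|---|---|
| Boundedness | Gieseker's estimate and Kleiman's criterion | Maruyama's boundedness theorem |
| Expressing stability by global sections | Separate comparison theorems for curves and surfaces | The Le Potier–Simpson estimate and Grothendieck's lemma on quotients of bounded slope |
| Projectivity | Finiteness of a map to a Gieseker space over the Picard scheme, by the valuative criterion | The closure of the locus where $\ker\alpha$ is torsion-free, and a deformation lemma for its boundary |

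Here all three are settled by Lemma 1, whose proof takes about a page. There are two new points.

1. Lemma 1 compares $h^0$ with the whole Hilbert polynomial, uniformly on the unbounded class of admissible sheaves. Its proof produces regularity directly, so no boundedness criterion is needed.
2. Applied to a single quotient sheaf, Lemma 1 shows that every GIT-semistable point of the *whole* projective parameter scheme is a semistable pair. No assumption on torsion is made, so the separate proof of projectivity disappears.

We cite none of the results in the table. We use no Harder–Narasimhan filtration, restriction theorem or semistable reduction.

Several ideas are borrowed. Counting sections through the subsheaves they generate is due to Gieseker [Gi, Lemma 1.2]; see also [HL1, Lemma 1.9]. The regularity argument in Step 3 below is Mumford's [Mu]. The linearization follows [Si, HL2]. The quotient by a maximal destabilizing subsheaf appears in [HL1, Theorem 1.11], for slopes and with $\ker\alpha$ assumed torsion-free. Section 5 is the standard formal argument.

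### Tools

Besides Serre vanishing, generic flatness, cohomology and base change, and faithfully flat descent, we use three general results.

**Regularity** [Mu, Lecture 14]. A sheaf $G$ is *$n$-regular* if $H^i(G(n-i))=0$ for all $i>0$. In that case $G$ is $(n+1)$-regular, $G(n)$ is globally generated, $h^0(G(n))=P_G(n)$, and $H^0(G(n))\otimes H^0(\mathcal O(1))\to H^0(G(n+1))$ is onto.

**Quot schemes** [Gr]. For a finite-dimensional vector space $V$, the quotients $q\colon V\otimes\mathcal O(-n)\to E$ with $P_E=P$ form a projective scheme. For $m\gg n$, the surjections $q_m\colon V\otimes H^0(\mathcal O(m-n))\to H^0(E(m))$ embed it equivariantly in a Grassmannian.

**GIT** [MFK, Theorems 1.10 and 2.1, Corollary 2.5, Proposition 0.9; see the appendices for positive characteristic]. Let a reductive group $\Gamma$ act on a projective scheme $Z$ with an ample linearization. By "stable" we mean properly stable.

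- There is a surjective categorical quotient $\pi\colon Z^{ss}\to M$ with $M$ projective.
- There is an open $M^s\subseteq M$ such that $Z^s=\pi^{-1}(M^s)\to M^s$ is a geometric quotient.
- The map $\Gamma\times Z^s\to Z^s\times Z^s$ is proper. If it is a closed immersion, then $Z^s\to M^s$ is a principal $\Gamma$-bundle: it is faithfully flat and $\Gamma\times Z^s\cong Z^s\times_{M^s}Z^s$.
- In an equivariant projective embedding given by the linearization, a point $[\hat z]$ is semistable (resp. stable) if and only if, for every nontrivial one-parameter subgroup, the largest weight occurring in $\hat z$ is $\ge0$ (resp. $>0$).

## 2. Counting sections

**Lemma 1.** *There is an integer $N$ such that, for every admissible framed sheaf $G$:*

*(i) if $P_G<B_G$, then $h^0(G(n))<B_G(n)$ for all $n\ge N$;*

*(ii) if $P_G=B_G$, then $G$ is $N$-regular.*

*Proof.* Write $\Delta g(\nu)=g(\nu)-g(\nu-1)$, and put
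$$\rho=\operatorname{rk}G,\qquad f(\nu)=B_G(\nu)-h^0(G(\nu)).$$
We show that, up to a bounded error, $f$ increases at a uniform rate until $G$ becomes regular. There are only finitely many polynomials $B_G$, and all constants below are independent of $G$.

*Step 1: hyperplane sections.* Choose integers $\gamma\ge0$ and $c\geq1$ such that every hyperplane section $C\subsetneq X$ satisfies
$$h^1(\mathcal O_C)\le\gamma,\qquad H^1(\mathcal O_C(c-1))=0 .$$
For $e=1$ take $\gamma=0$ and $c=1$. For $e=2$ use $h^1(\mathcal O_C(j))\le h^1(\mathcal O_X(j))+h^2(\mathcal O_X(j-1))$.

Suppose a sheaf $A$ of rank at most $r$ is generated by global sections at the generic point of $X$. Then some map $\mathcal O^{r}\to A$ has a cokernel of dimension at most one. On a general $C$ this cokernel has finite support. Since $H^1$ is right exact on $C$,
$$h^1(A(j)|_C)\le r\,h^1(\mathcal O_C(j))\qquad\text{for all }j. \tag{1}$$

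Next let $A\subseteq G$ be any subsheaf. A general $C$ avoids the associated points of $A$, so $0\to A(-1)\to A\to A|_C\to0$ is exact. The polynomials $B_A-P_A$ and $\delta$ are $\ge 0$ and have degree at most one. Hence $\Delta(B_A-P_A)$ and $\Delta\delta$ are nonnegative constants. So for **every** integer $\nu$,
$$\chi(A(\nu)|_C)=\Delta P_A(\nu)\le\Delta B_G(\nu)-(\rho-\operatorname{rk}A)\,\Delta R(\nu). \tag{2}$$

*Step 2: a lower bound for $f$.* Let $G_\nu$ be the image of $H^0(G(\nu))\otimes\mathcal O(-\nu)\to G$. Its rank $\rho_\nu$ is nondecreasing in $\nu$. For general $C$,
$$h^0(G(\nu))=h^0(G_\nu(\nu))\le h^0(G(\nu-1))+h^0(G_\nu(\nu)|_C).$$
Bounding the last term by (1) and (2) gives
$$\Delta f(\nu)\ge(\rho-\rho_\nu)\,\Delta R(\nu)-r\gamma\qquad\text{for all }\nu. \tag{3}$$

Choose $\nu_0\ll0$ with $P_{\mathcal O(-\nu_0)}>R$. A nonzero section of $G(\nu_0)$ killed by the framing would generate a nonzero subsheaf $A\subseteq G$ with $\varepsilon(A)=0$. Either $A\cong\mathcal O(-\nu_0)$ and $B_A=R$, or $A$ is torsion and $B_A=0$. Both cases contradict $P_A\le B_A$. Therefore
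$$h^0(G(\nu_0))\le h^0(F(\nu_0)).$$

Choose $\nu_1\ge\nu_0$ such that $\Delta R(\nu)\ge r\gamma+1$ for all $\nu>\nu_1$. This is possible because $\Delta R\to\infty$ if $e=2$, while $\Delta R=\deg X$ and $\gamma=0$ if $e=1$. Summing (3) over $\nu_0<\nu\le\nu_1$ gives a constant $b\ge0$ with
$$f(\nu_1)\ge-b.$$

*Step 3: the increments.* Each $\nu>\nu_1$ is of one of three types.

**(A)** $\rho_\nu<\rho$. Then $\Delta f(\nu)\ge1$ by (3).

**(B)** $\rho_{\nu-c}<\rho_\nu=\rho$. Then $\Delta f(\nu)\ge-r\gamma$ by (3). There are at most $c$ such $\nu$.

**(C)** $\rho_{\nu-c}=\rho$. Apply (1) with $A=G(\nu-c)$ and $j=c-1$. This gives $H^1(G(\nu-1)|_C)=0$, so $G|_C$ is $\nu$-regular. By (2),
$$h^0(G(\nu))-h^0(G(\nu-1))\le h^0(G(\nu)|_C)=\Delta P_G(\nu)\le\Delta B_G(\nu). \tag{4}$$
Thus $\Delta f(\nu)\ge0$.

We claim that *if $\nu$ has type (C) and $\Delta f(\nu)=0$, then $B_G-P_G$ is constant and $G$ is $\nu$-regular.*

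Indeed, both inequalities in (4) are then equalities. The second says that the constant $\Delta(B_G-P_G)$ is zero. The first says that $H^0(G(j))\to H^0(G(j)|_C)$ is onto for $j=\nu$. Since $G|_C$ is $\nu$-regular, multiplying by linear forms shows that this map is onto for all $j\ge\nu$. Moreover, $H^1(G(j)|_C)=0$ for $j\ge\nu-1$. The long exact sequences now give injections
$$H^i(G(\nu-i))\hookrightarrow H^i(G(\nu-i+1))\hookrightarrow\cdots\qquad(i=1,2).$$
By Serre vanishing all these groups are zero, which proves the claim.

*Step 4: conclusion.* Let $D\ge1$ be a common denominator for the coefficients of all the $B_G$, so that $f$ takes values in $\frac1D\mathbb Z$. Choose
$$N>\nu_1+c+D(b+cr\gamma).$$

Suppose first that some $\nu\in(\nu_1,N]$ of type (C) has $\Delta f(\nu)=0$. Then $G$ is $N$-regular, and $f(n)$ equals the constant $B_G-P_G$ for all $n\ge N$. Both (i) and (ii) follow.

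Otherwise $\Delta f(\nu)\ge1/D$ for every $\nu\in(\nu_1,N]$ not of type (B). For all $n\ge N$ we then have
$$f(n)\ge-b-cr\gamma+(N-\nu_1-c)/D>0 .$$
This proves (i). Taking $n\gg0$ shows that $P_G\ne B_G$, so (ii) is vacuous. ∎

The hypothesis $e\le2$ is not used again.

## 3. The parameter scheme

Fix $n\ge N$ with $R(n)>0$ and $\delta(n)>0$, and a vector space $V$ of dimension $P(n)$. Let $\mathrm{Quot}$ be the scheme of quotients $q\colon V\otimes\mathcal O(-n)\to E$ with $P_E=P$. Let $\mathbb P$ be the projective space of lines in $\operatorname{Hom}(V\otimes\mathcal O(-n),F)$. Define
$$Z=\{(q,[a]) : a(\ker q)=0\}\subseteq\mathrm{Quot}\times\mathbb P .$$

This condition defines a closed subscheme. Indeed, let $\mathcal K$ be the universal kernel, and let $\mathrm{pr}$ denote projection along $X$. For $l\gg0$ the sheaf $\mathrm{pr}_*\mathcal K(l)$ generates $\mathcal K(l)$, and $Z$ is the zero scheme of
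$$\mathrm{pr}_*\mathcal K(l)\to H^0(F(l))\otimes\mathcal O_{\mathbb P}(1).$$

Thus $Z$ is projective, and $\Gamma=\mathrm{PGL}(V)$ acts on it. A closed point $z=(q,[a])$ gives a pair $(E,\alpha)$ with $\alpha q=a$. For a subspace $U\subseteq V$, put $E_U=q(U\otimes\mathcal O(-n))$.

**Lemma 2.** *There is an ample linearization on $Z$ for which $z$ is GIT-semistable if and only if every subspace $0\ne U\subsetneq V$ satisfies*
$$\dim U<B_{E_U}(n),\qquad\text{or}\qquad \dim U=B_{E_U}(n)\ \text{ and }\ P_{E_U}\ge B_{E_U}. \tag{5}$$
*GIT-stability is characterized in the same way, with $P_{E_U}>B_{E_U}$ in the second alternative.*

*Proof.* The data $(z,U)$ are parametrized by a scheme of finite type. Stratify it so that the universal quotient $E/E_U$ is flat over each stratum. The sheaves $E_U$ and the kernels of $U\otimes\mathcal O(-n)\to E_U$ then form finitely many flat families. Hence only finitely many polynomials $P_{E_U}$ occur. By Serre vanishing, for $m\gg n$ and all $(z,U)$,
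$$d(U):=\dim q_m(U\otimes W)=P_{E_U}(m),\qquad\text{where } W=H^0(\mathcal O(m-n)).$$

Put
$$\kappa=R(m)/R(n),\qquad\theta=\kappa\,\delta(n)-\delta(m),$$
and define
$$w(U)=d(U)+\theta\,\varepsilon(E_U),\qquad\sigma(U)=w(U)-\kappa\dim U .$$
Since $B_G(m)+\theta\,\varepsilon(G)=\kappa B_G(n)$ for every framed sheaf $G$, we have
$$\sigma(U)=\kappa\,\bigl(B_{E_U}(n)-\dim U\bigr)+(P_{E_U}-B_{E_U})(m). \tag{6}$$
In particular $\sigma(0)=\sigma(V)=0$.

As a polynomial in $m$, $\kappa$ is positive of degree $e$, while $\delta$ and $P_{E_U}-B_{E_U}$ have smaller degree. Only finitely many expressions (6) occur. So we may fix $m$ so large that $\theta>0$, that (5) is equivalent to $\sigma(U)\ge0$, and that the strict form of (5) is equivalent to $\sigma(U)>0$.

Write $\theta=v/u$ with positive integers $u,v$, and embed $Z$ by
$$\hat z=(\Lambda^{P(m)}q_m)^{\otimes u}\otimes a^{\otimes v}.$$
This linearizes the action of $\mathrm{SL}(V)$. A power of the linearization descends to $\Gamma$, with the same (semi)stable points.

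A one-parameter subgroup of $\mathrm{SL}(V)$ is a grading $V=\bigoplus V_j$ with $\sum j\dim V_j=0$. Put $U_j=\bigoplus_{i\le j}V_i$, and take a homogeneous basis of $V\otimes W$. The weights occurring in $\Lambda^{P(m)}q_m$ are the negatives of the total weights of those subsets of this basis that map to a basis of $H^0(E(m))$. Choosing vectors in order of increasing weight shows that the least such total is
$$\sum_j j\,\bigl(d(U_j)-d(U_{j-1})\bigr).$$
Likewise, the least $j$ with $a|_{V_j}\ne0$ is $\sum_j j\,(\varepsilon(E_{U_j})-\varepsilon(E_{U_{j-1}}))$. The largest weight in $\hat z$ is therefore
$$-u\sum_j j\,\bigl(w(U_j)-w(U_{j-1})\bigr)=-u\sum_j j\,\bigl(\sigma(U_j)-\sigma(U_{j-1})\bigr)=u\sum_j\sigma(U_j).$$

Every nontrivial grading has a step $U_j$ different from $0$ and $V$. Conversely, every $0\ne U\subsetneq V$ is the only such step of some grading. The lemma now follows from the numerical criterion of GIT. ∎

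## 4. The semistable points

**Proposition 3.** *A closed point $z\in Z$ is GIT-(semi)stable if and only if $(E,\alpha)$ is (semi)stable and $V\to H^0(E(n))$ is an isomorphism.*

*Proof.* Suppose that $(E,\alpha)$ is semistable and $V=H^0(E(n))$. Let $0\ne U\subsetneq V$ and $G=E_U$. Then $G$ is admissible and $\dim U\le h^0(G(n))$.

- If $P_G<B_G$, Lemma 1(i) gives $\dim U<B_G(n)$.
- If $P_G=B_G$, Lemma 1(ii) gives $\dim U\le B_G(n)$.

So (5) holds. If the pair is stable, the second case forces $G=E$, and then $\dim U<\dim V=B_G(n)$. So the strict form of (5) holds.

Conversely, suppose that $z$ is GIT-semistable. Then $\dim U\le B_{E_U}(n)$ for all $U\subseteq V$, the cases $U=0$ and $U=V$ being equalities. For a subsheaf $A\subseteq E$, take
$$U=\ker\bigl(V\to H^0((E/A)(n))\bigr).$$
Then $E_U\subseteq A$. Since $R(n)$ and $\delta(n)$ are positive, it follows that $\dim U\le B_A(n)$. The case $A=0$ shows that $V\to H^0(E(n))$ is injective. In general we get
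$$h^0((E/A)(n))\ge P(n)-B_A(n). \tag{7}$$

Assume that $(E,\alpha)$ is not semistable. Choose $A\subseteq E$ maximal under inclusion among the subsheaves with $P_A>B_A$. Then $A\ne E$. Frame $E/A$ by the map induced by $\alpha$ if $\alpha(A)=0$, and by zero otherwise. In both cases $B_{A'/A}=B_{A'}-B_A$ for all $A\subseteq A'\subseteq E$. By maximality, every $A'\supsetneq A$ satisfies $P_{A'}\le B_{A'}$, and hence
$$P_{A'/A}=P_{A'}-P_A<B_{A'}-B_A=B_{A'/A}.$$
Thus $E/A$ is admissible and $P_{E/A}<B_{E/A}=P-B_A$. Lemma 1(i) now contradicts (7).

So $(E,\alpha)$ is semistable. By Lemma 1(ii), $h^0(E(n))=P(n)$, and the injection $V\to H^0(E(n))$ is an isomorphism.

Finally, suppose that the pair is not stable, so that $P_A=B_A$ for some $0\ne A\subsetneq E$. By Lemma 1(ii), the subspace $U=H^0(A(n))$ satisfies $E_U=A$ and $\dim U=B_A(n)$. It violates the strict form of (5), so $z$ is not GIT-stable. ∎

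## 5. Proof of the theorem

Let $\pi\colon Z^{ss}\to M$ be the GIT quotient, and let $M^s\subseteq M$ be the image of $Z^s$. Since $Z$ is projective, so is $M$.

Let $\mathcal Q$ be the universal quotient on $Z\times X$, and put $\mathcal E=\mathcal Q\otimes\mathcal O_{\mathbb P}(-1)$. By the definition of $Z$, evaluation gives a $\mathrm{GL}(V)$-equivariant framing $\mathcal E\to F_Z$. Scalars act on the two factors of $\mathcal E$ with opposite weights, so this framed sheaf is $\Gamma$-equivariant. By Proposition 3, its restriction to $Z^{ss}$ is a family of semistable pairs, which we again call $\mathcal E$.

Let $(E,\alpha)$ be any family of semistable pairs over $T$. Its closed fibres are $n$-regular by Lemma 1(ii). So $\mathrm{pr}_*E(n)$ is locally free of rank $P(n)$, commutes with base change, and generates $E(n)$. A *basis*, meaning an isomorphism $s\colon V\otimes\mathcal O_T\to\mathrm{pr}_*E(n)$, gives a quotient map $q_s$. By Proposition 3 we obtain a morphism
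$$z_s=(q_s,[\alpha q_s])\colon T\to Z^{ss}\qquad\text{with}\qquad z_s^*\mathcal E\cong(E,\alpha).$$
It lands in $Z^s$ exactly when the family is stable.

Bases exist locally on $T$, and any two differ by a point of $\mathrm{GL}(V)$. Conversely, every $z\colon T\to Z^{ss}$ is locally of the form $z_s$ for a basis of $z^*\mathcal E$. To see this, trivialize $z^*\mathcal O_{\mathbb P}(-1)$ and apply Proposition 3.

### Proof of (a)

The local morphisms $\pi z_s$ do not depend on $s$, so they glue to a morphism $\varphi(E,\alpha)\colon T\to M$. This defines $\varphi$, and $\varphi(\mathcal E)=\pi$. In particular, $\varphi$ is surjective on $k$-points.

Let $\eta\colon\mathcal M^{ss}\to\operatorname{Hom}(-,Y)$ be a natural transformation. As $\mathcal E$ is equivariant, $\eta(\mathcal E)\colon Z^{ss}\to Y$ is invariant. Hence $\eta(\mathcal E)=h\pi$ for a unique $h\colon M\to Y$. Every family is locally a pullback of $\mathcal E$, so $\eta=h\circ\varphi$.

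### Proof of (b)

*A family $(E,\alpha)$ of stable pairs has no nontrivial automorphism.* It suffices to show that an endomorphism $\psi$ of $E$ with $\alpha\psi=0$ is zero.

First let $T=\operatorname{Spec}k$. If $\psi\neq 0$, its image $I$ is a nonzero proper subsheaf with $\varepsilon(I)=0$. With $K=\ker\psi$ we obtain the contradiction
$$P=P_I+P_K<B_I+B_K\le rR+\delta=P .$$

For general $T$, let $\mathfrak m$ be the ideal of a closed point $t$, and suppose $\psi(E)\subseteq\mathfrak m^jE$. By flatness, $\psi$ induces a map $E_t\to(\mathfrak m^j/\mathfrak m^{j+1})\otimes E_t$. Its components are killed by $\alpha_t$, so they vanish. By induction, $\psi(E)\subseteq\mathfrak m^jE$ for all $j$. Since $t$ is arbitrary, Krull's intersection theorem gives $\psi=0$.

*The action on $Z^s$ is free.* Suppose $g\in\Gamma(T)$ fixes $z\in Z^s(T)$. Working locally, write $z=z_s$ and lift $g$ to $\mathrm{GL}(V)$. After rescaling the lift, we have $\alpha q_sg=\alpha q_s$. Since $g$ preserves $\ker q_s$, it induces an automorphism of the family, which must be the identity. As $s$ is a basis, $g=1$.

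Hence the proper map $\Gamma\times Z^s\to Z^s\times Z^s$ is a monomorphism, and so a closed immersion. Therefore $Z^s\to M^s$ is a principal $\Gamma$-bundle.

*The map $\mathcal M^s(T)\to\operatorname{Hom}(T,M^s)$ is bijective.* The equivariant family $\mathcal E|_{Z^s}$ descends to a family $\mathcal U$ of stable pairs over $M^s$. On $Z^s$ we have $\varphi(\mathcal U)\circ\pi=\pi$, so $\varphi(\mathcal U)$ is the identity of $M^s$. Pulling back $\mathcal U$ proves surjectivity.

Suppose two stable families define the same morphism $T\to M^s$. Their local lifts to the principal bundle $Z^s$ differ by points of $\Gamma$, so the families are locally isomorphic. There are no nontrivial automorphisms, so the local isomorphisms agree on overlaps and glue. This proves injectivity. ∎

## 6. Two remarks on conventions

**Geometric fibres.** Sections 2–4 hold, with the same $N$, $n$ and $m$, over every algebraically closed extension of $k$. Every (semi)stable family is locally pulled back from $Z^{(s)s}$, so all its geometric fibres are (semi)stable. Defining families by geometric fibres therefore gives the same functors.

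**The case $\deg\delta\ge e$.** For a subsheaf $A$ of a pair $E$,
$$B_A-P_A=\Bigl(\frac{\operatorname{rk}A}{r}P-P_A\Bigr)+\Bigl(\varepsilon(A)-\frac{\operatorname{rk}A}{r}\Bigr)\delta ,$$
and the first bracket has degree less than $e$. If $\deg\delta\ge e$, this expression is negative for every nonzero $A\subseteq\ker\alpha$, and positive for every $A\subsetneq E$ with $\varepsilon(A)=1$. So semistability and stability both mean that $\alpha$ is injective. Both functors are then represented by the Quot scheme of quotients of $F$ with Hilbert polynomial $P_F-P$, as observed in [HL1].
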